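\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\RS}{\mathcal{R}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}

\title[Schr\"odinger Riesz transforms preserving smoothness spaces]{When do Schr\"odinger Riesz transforms preserve smoothness spaces?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L=-\Delta+V$ on $\RR^d$, $d\geq3$, with $V$ in the reverse H\"older class of order $d/2$. We give necessary and sufficient conditions for each of the operators $\nabla L^{-1/2}$, $\nabla^2L^{-1}$, $V^\ga L^{-\ga}$ and $V^\ga\nabla L^{-\ga-1/2}$ to be bounded on the weighted space $BMO^\beta_\rho(w)$, for every $0\le\beta\le1$. The only assumption on the weight is a doubling condition of order $1+(1-\beta)/d$. Without weights, the first operator is bounded exactly when $\beta<1$ and $V$ satisfies a Morrey condition. The others are bounded exactly when the relevant power of $V$ has smoothness $\beta$ at the critical scale, with $\beta<1$ in the case of $\nabla^2L^{-1}$.
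\end{abstract}

\maketitle

\section{Introduction}

Let $L=-\Delta+V$ on $\RR^d$, $d\ge3$. The potential $V$ is non-negative, not identically zero, and belongs to $RH_{d/2}$. Here $V\in RH_q$ means that
\[
\Big(\frac1{|B|}\int_BV^q\Big)^{1/q}\le \frac C{|B|}\int_BV
\]
for all balls $B$. We study the singular Riesz transforms $\RS_1=\nabla L^{-1/2}$ and $\RS_2=\nabla^2L^{-1}$, and the two families
\[
T_\ga=V^\ga L^{-\ga}\quad(0<\ga\le1),\qquad S_\ga=V^\ga\nabla L^{-\ga-1/2}\quad(0<\ga\le1/2).
\]
These contain the remaining transforms of orders one and two, namely $V^{1/2}L^{-1/2}$, $VL^{-1}$ and $V^{1/2}\nabla L^{-1}$. The $L^p$ theory goes back to Shen \cite{Sh} and is based on the critical radius
\[
\rho(x)=\sup\Big\{r>0:\ r^{2-d}\int_{B(x,r)}V\le1\Big\}.
\]

Given a weight $w$ and $0\le\beta\le1$, the smoothness space $BMO_\rho^\beta(w)$ of \cite{BHS08} consists of the locally integrable functions $f$ such that, for $B=B(x,r)$,
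\[
\int_B|f-f_B|\le Cr^\beta w(B)\ \text{ for all }r,\qquad \int_B|f|\le Cr^\beta w(B)\ \text{ for }r\ge\rho(x).
\]
Here $f_B$ is the mean of $f$ on $B$, and the norm is the least $C$. We omit $w$ when $w=1$, and $\beta$ when $\beta=0$.

The reverse H\"older condition alone does not make the Riesz transforms bounded on these spaces, and several sufficient conditions have been found. For $\RS_1$ it is enough that $V\in RH_q$ and $\beta<1-d/q$, see \cite{BHS09,MSTZ,BHQ19}. Bui, Li and Ly \cite{BLL} treated $T_\ga$ for $V\in RH_\infty$ with a bound on $\nabla V$. The operator $\RS_2$ on weighted Hardy and $BMO$ spaces is considered in \cite{TTD}. Recently, Dalmasso, Lezama and Toschi \cite{DLT} extended the $T1$ criterion of \cite{BHQ19}, and its applications, to weights of exponential growth.

The work closest to ours is that of Bongioanni, Harboure and Quijano \cite{BHQ}. They assume, for some $0<\alpha\le1$,
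\begin{equation}\label{holder}
|V^\ga(x)-V^\ga(y)|\le C\frac{|x-y|^\alpha}{\rho(x)^{2\ga+\alpha}}\qquad\text{for }|x-y|<\rho(x).
\end{equation}
They prove that $T_\ga$, $S_\ga$ and, if $\ga=1$, $\RS_2$ are bounded on $BMO_\rho^\beta(w)$ when $\beta<\alpha$ and $w\in A_\infty^\rho$ is doubling of order less than $1+(\alpha-\beta)/d$. For $\RS_1$ they obtain the same conclusion, with $\alpha=1$, from $V\le C\rho^{-2}$. They also ask how far such conditions are necessary. They answer this for $T_\ga$ when $w=1$, $\beta>0$ and $2\ga+\beta<1$, where the exact condition is \eqref{holder} with $\alpha=\beta$.

We answer the question for all four operators, all $\ga$, all $0\le\beta\le1$, and all weights that are doubling of order $1+(1-\beta)/d$. This class contains every weight allowed in \cite{BHQ}. For $w=1$ the answer is as follows. The operators $T_\ga$ and $S_\ga$ are bounded on $BMO_\rho^\beta$ if and only if
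\begin{equation}\label{camp}
\frac1{|B|}\int_B|V^\ga-(V^\ga)_B|\le C\frac{r^\beta}{\rho(x)^{2\ga+\beta}},\qquad B=B(x,r),\quad r\le\rho(x).
\end{equation}
For $\beta<1$, the same condition with $\ga=1$ characterizes the boundedness of $\RS_2$, while $\RS_1$ is bounded if and only if
\begin{equation}\label{morrey}
\int_{B(x,r)}V\le C\frac{r^{d-1+\beta}}{\rho(x)^{1+\beta}},\qquad r\le\rho(x).
\end{equation}
Condition \eqref{morrey} is a one-scale version of the Kato type condition in \cite{Sh99}. A local growth condition on $V$ also appears in the one-dimensional study \cite{HL} of Lipschitz--Zygmund spaces.

The exact conditions allow unbounded potentials, for which the kernels need not satisfy Calder\'on--Zygmund estimates. For this reason we use no $T1$ theorem. We split $f$ into pieces that are constant near a given point and apply interior elliptic estimates to each piece, in the manner of Campanato \cite{Ca}. As in the last section of \cite{BHQ}, the lower bounds start from a comparison with the classical fractional integral.

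Section~\ref{s:pre} contains the statements and some facts about the spaces. The estimates for $L^{-\nu}$ are proved in Section~\ref{s:est}. We treat $T_\ga$ and $S_\ga$ in Section~\ref{s:V}, and $\RS_1$ and $\RS_2$ in Section~\ref{s:sing}. Section~\ref{s:ex} derives the corollaries and gives examples.

\section{Preliminaries and main results}\label{s:pre}

For $\mu\ge1$, a non-zero weight $w$ belongs to $D^\rho_\mu$ if, for some $C$ and $\theta$,
\[
w(B(x,R))\le C\Big(\frac Rr\Big)^{d\mu}\Big(1+\frac R{\rho(x)}\Big)^\theta w(B(x,r)),\qquad x\in\RR^d,\quad r\le R.
\]
The class $A_\infty^\rho$ of \cite{BHS11} is defined by allowing the same kind of factor $(1+R/\rho(x))^\theta$ in Muckenhoupt's conditions. We write
\[
\|F\|_{p,B}=\Big(\frac1{|B|}\int_B|F|^p\Big)^{1/p},\qquad \osc(F,B)=\|F-F_B\|_{1,B},
\]
and we put
\[
\phi(x,r)=r^\beta w_{B(x,r)},\qquad \Phi_a(x,r)=\int_r^{2\rho(x)}t^a\phi(x,t)\,\frac{dt}t .
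\]
Let $\ell=L^{-1}1$. This is the landscape function of \cite{FM}, and it is comparable to $\rho^2$, see \cite{Po} or Section~\ref{s:est}.

Each of the following conditions is required for all balls $B=B(x,r)$ with $r\le\rho(x)$, with constants independent of $B$:
\begin{align}
\osc(V^\ga,B)\,\Phi_{2\ga}(x,r)&\le C\phi(x,r),\tag{$O_\ga$}\\
\osc(V^\ga\nabla\ell,B)\,\Phi_{2\ga+1}(x,r)&\le C\rho(x)^2\phi(x,r),\tag{$G_\ga$}\\
rV_B\,\Phi_1(x,r)&\le C\phi(x,r),\tag{$M$}\\
r\,\Phi_{-1}(x,r)&\le C\phi(x,r),\tag{$H$}\\
\|w\|_{p,B}&\le Cw_B\quad\text{for some fixed }p>1.\tag{$A$}
\end{align}
The first two resemble the conditions that describe pointwise multipliers of Campanato spaces \cite{NY,Na}. The last two are local forms of the conditions for the Hilbert transform on weighted $BMO$ spaces \cite{MW,Mo}. Every weight in $A_\infty^\rho$ satisfies $(A)$.

In the four theorems below we assume only that
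\begin{equation}\label{standing}
V\in RH_{d/2},\qquad 0\le\beta\le1,\qquad w\in D^\rho_{1+(1-\beta)/d}.
\end{equation}
For $f\in BMO_\rho^\beta(w)$, the function $L^{-\nu}f$ is given by an absolutely convergent integral (Section~\ref{s:est}), and its derivatives are taken in the sense of distributions.

\begin{thm}\label{t:T}
Let $0<\ga\le1$. The operator $T_\ga$ is bounded on $BMO^\beta_\rho(w)$ if and only if $(O_\ga)$ holds.
\end{thm}

\begin{thm}\label{t:S}
Let $0<\ga\le1/2$. The operator $S_\ga$ is bounded on $BMO^\beta_\rho(w)$ if and only if $(O_\ga)$ and $(G_\ga)$ hold.
\end{thm}

\begin{thm}\label{t:R1}
The operator $\RS_1$ is bounded on $BMO^\beta_\rho(w)$ if and only if $(M)$ and $(H)$ hold and, in case $\beta=0$, also $(A)$.
\end{thm}

\begin{thm}\label{t:R2}
The operator $\RS_2$ is bounded on $BMO^\beta_\rho(w)$ if and only if $(O_1)$ and $(H)$ hold and, in case $\beta=0$, also $(A)$.
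\end{thm}

Condition $(G_\ga)$ cannot be omitted in general (Remark~\ref{r:G}), but it is redundant when $w=1$.

\begin{cor}\label{c:unw}
Let $V\in RH_{d/2}$ and $0\le\beta\le1$.
\begin{enumerate}[(a)]
\item Each of $T_\ga$ and $S_\ga$ is bounded on $BMO^\beta_\rho$ if and only if \eqref{camp} holds. For $\beta>0$ this is the same as \eqref{holder} with $\alpha=\beta$, after changing $V$ on a null set.
\item $\RS_1$ is bounded on $BMO^\beta_\rho$ if and only if $\beta<1$ and \eqref{morrey} holds.
\item $\RS_2$ is bounded on $BMO^\beta_\rho$ if and only if $\beta<1$ and \eqref{camp} holds with $\ga=1$.
\end{enumerate}
\end{cor}

The theorems also contain the sufficient conditions of \cite{BHQ}, together with the limiting cases excluded there.

\begin{cor}\label{c:end}
Let $V\in RH_{d/2}$ satisfy \eqref{holder}, let $0\le\beta\le\alpha$, and let $w\in D^\rho_{1+(\alpha-\beta)/d}$. Then $T_\ga$ and, if $\ga\le1/2$, $S_\ga$ are bounded on $BMO_\rho^\beta(w)$. The same is true of $\RS_2$ if $\ga=1$, $\alpha<1$, and either $\beta>0$ or $w\in A_\infty^\rho$. Moreover, under \eqref{standing}, the bound $V\le C\rho^{-2}$ implies $(M)$.
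\end{cor}

We do not characterize boundedness for weights with a larger doubling order than in \eqref{standing}. Theorems~\ref{t:T} and~\ref{t:S} are false for every larger order (Remark~\ref{r:sharp}).

\subsection*{Notation and basic facts}
From now on \eqref{standing} is in force and $X=BMO^\beta_\rho(w)$. Implicit constants may depend on $d,V,w,\beta,\ga,\nu$, but never on points or radii. We fix $q\in(d/2,d)$ with $V\in RH_q$, and $0<\de<2-d/q$. Then $\de<1$ and $q^*=dq/(d-q)>d$.

Given $x$ and $r\le\rho(x)$, we abbreviate
\[
\rho=\rho(x),\quad B_t=B(x,t),\quad B=B_r,\quad V_t=V_{B_t},\quad\phi(t)=\phi(x,t).
\]
By \cite[Section 1]{Sh}, $\rho(y)\simeq\rho$ if $|y-x|\lesssim\rho$, and $\rho(y)\lesssim\rho+|y-x|$ in general. Moreover, for $t\lesssim\rho$,
\begin{equation}\label{V}
\|V\|_{q,B_t}\lesssim V_t\simeq V_{2t},\qquad t^2V_t\lesssim(t/\rho)^\de,\qquad (V^\ga)_{B_t}\simeq V_t^\ga .
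\end{equation}
The last relation follows from the first by H\"older's inequality.

Let $\DD=\{2^jr:\ j\ge0,\ 2^jr<2\rho\}$, with largest element $t_*\in[\rho,2\rho)$. \emph{Sums over $s$, $t$ or $\sigma$ always run over $\DD$.} The weight is doubling, hence also reverse doubling, at scales $\lesssim\rho$. So $\phi(y,t)\simeq\phi(t)$ if $|y-x|\lesssim t\lesssim\rho$. For $u\le v\lesssim\rho$, \eqref{standing} gives
\begin{equation}\label{phi}
\phi(v)\lesssim\frac vu\,\phi(u),\qquad \sum_{t\le v}t^d\phi(t)\lesssim v^d\phi(v).
\end{equation}
We put $\Phi_a(s)=\sum_{t\ge s}t^a\phi(t)$, which is comparable to $\Phi_a(x,s)$ for $s\le\rho$. Telescoping the means of $f\in X$, and using the growth of $w$ with $N$ fixed and large, we get
\begin{equation}\label{tail}
|f_B|\lesssim\|f\|_X\Phi_0(r),\qquad \int|f(z)|\Big(1+\frac{|z-x|}\rho\Big)^{-N}dz\lesssim\|f\|_X\,\rho^d\phi(\rho).
\end{equation}

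\begin{rem}
Condition $(H)$ holds if and only if $\beta<1$ and $w\in D^\rho_\mu$ for some $\mu<1+(1-\beta)/d$. Indeed, $(H)$ gives $\Phi_{-1}(2s)\le(1-c)\Phi_{-1}(s)$. Hence $\phi(t)\lesssim(t/r)^{1-c'}\phi(r)$ for $t\in\DD$, with $c'>0$. For $\beta=1$ this contradicts Lebesgue's differentiation theorem, and for $\beta<1$ it is the improved doubling condition. The converse is a geometric sum.
\end{rem}

\begin{lem}\label{l:X}
\begin{enumerate}[(a)]
\item If $\osc(f,B(y,u))\le\phi(y,u)$ for all $y$ and $u\le\rho(y)$, and $\|f\|_{1,B(y,u)}\le\phi(y,u)$ for $u=\rho(y)$, then $\|f\|_X\lesssim1$.
\item If $\beta>0$ or $(A)$ holds, there is $1<p<3/2$ such that $\|f-f_{B_u}\|_{p,B_u}\lesssim\|f\|_X\phi(u)$ for $u\le8\rho$.
\item Let $g_t$, $t\in\DD$, be smooth, vanish outside $B_{8t}\setminus B_{4t}$, and satisfy $|g_t|+t|\nabla g_t|\lesssim1$. Then $\|\sum_t\phi(t)g_t\|_X\lesssim1$.
\end{enumerate}
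\end{lem}

\begin{proof}
(a) Let $R\ge\rho$. Cover $B_R$ by balls $B(y_k,u_k)$, where $y_k\in B_R$ and $u_k=\min\{\rho(y_k),R\}\simeq\rho(y_k)$, with the $B(y_k,u_k/5)$ disjoint. By doubling, $\int_{B(y_k,u_k)}|f|\lesssim R^\beta w(B_R\cap B(y_k,u_k/5))$. Now sum over $k$.

(b) Let $\|f\|_X=1$. If $\beta>0$, then at Lebesgue points $y\in B_u$,
\[
|f(y)-f_{B_u}|\lesssim\sum_{j\ge0}\phi(y,2^{-j}u)\lesssim\int_{B_{2u}}\frac{w(z)}{|y-z|^{d-\beta}}\,dz,
\]
and Minkowski's inequality applies for $p<d/(d-\beta)$. If $\beta=0$, let $Q$ be the cube circumscribed to $B_u$. The sharp maximal function of $f$ relative to $Q$ is dominated by the maximal function of $w\chi_{CQ}$. Use the local Fefferman--Stein inequality, the maximal theorem and $(A)$, which extends to radii $\lesssim\rho$ by covering.

(c) Let $B'=B(y,u)$, $u\le\rho(y)$, meet $B_{16\rho}$, so that $\rho(y)\simeq\rho$. Only the $g_t$ whose support meets $B'$ matter. At most three of them have $t>u$, and each of these contributes $\lesssim\phi(t)u/t\simeq\phi(y,t)u/t\lesssim\phi(y,u)$ to the oscillation. Those with $t\le u$ contribute $\lesssim u^{-d}\sum_{t\le u}t^d\phi(t)\lesssim\phi(y,u)$ to the $\|\cdot\|_{1,B'}$ norm. If $u=\rho(y)$, the last bound applies to all the terms. Now use (a).
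\end{proof}

\section{Estimates for the negative powers of $L$}\label{s:est}

Let $p_\tau$ and $h_\tau$ be the kernels of $e^{-\tau L}$ and $e^{\tau\Delta}$. We use the following bounds from \cite{Ku,DZ02,DZ03}, collected in \cite[Section 4.1]{MSTZ}. For every $N$, for $|y-y'|<\sqrt\tau$, and for some Schwartz function $\varphi$,
\begin{align*}
0\le p_\tau(y,z)&\le C_N\tau^{-d/2}e^{-c|y-z|^2/\tau}\big(1+\sqrt\tau/\rho(y)\big)^{-N},\\
|p_\tau(y,z)-p_\tau(y',z)|&\le C_N\big(|y-y'|/\sqrt\tau\big)^\de\tau^{-d/2}e^{-c|y-z|^2/\tau}\big(1+\sqrt\tau/\rho(y)\big)^{-N},\\
|p_\tau(y,z)-h_\tau(y-z)|&\le\big(\sqrt\tau/\rho(y)\big)^{2-d/q}\tau^{-d/2}\varphi\big((y-z)/\sqrt\tau\big).
\end{align*}
For $-1<\nu\le1$ and $y\ne z$, set
\[
K_\nu(y,z)=\frac1{\Gamma(\nu)}\int_0^\infty p_\tau(y,z)\tau^{\nu-1}d\tau,\qquad K_0=0,
\]
and write $K_\nu g=\int K_\nu(\cdot,z)g(z)\,dz$. For $\nu>0$ this is $L^{-\nu}g$. The corresponding kernel for $V=0$ is $K^0_\nu(y,z)=c_\nu|y-z|^{2\nu-d}$, where $c_\nu$ has the sign of $\nu$.

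We integrate the three bounds in $\tau$, using the first one in place of the second when $\sqrt\tau\le|y-y'|$. For $y,y'\in B_{4\rho}$ and $R=|y-z|$ this gives
\begin{align}
|K_\nu(y,z)|&\lesssim R^{2\nu-d}(1+R/\rho)^{-N},\label{K1}\\
|K_\nu(y,z)-K_\nu(y',z)|&\lesssim(|y-y'|/R)^\de R^{2\nu-d}(1+R/\rho)^{-N}&&\text{if }|y-y'|\le R/2,\label{K2}\\
|K_\nu(y,z)-K^0_\nu(y,z)|&\lesssim(R/\rho)^\de R^{2\nu-d}&&\text{if }R\le\rho.\label{K3}
\end{align}
In particular $\ell\simeq\rho^2$ on $B_{4\rho}$. By \eqref{tail}, $L^{-\nu}f$ is defined and locally integrable for $f\in X$.

Let $0<\nu\le1$ and $\zeta\in C_c^\infty$. Then $L\zeta\in L^q$ and $e^{-\tau L}L\zeta=-\partial_\tau e^{-\tau L}\zeta$. Integration by parts in $\tau$ shows that $L^{-1}L\zeta=\zeta$, and that $L^{-\nu}L\zeta=K_{\nu-1}\zeta$ off the support of $\zeta$. By the symmetry of the kernels and Fubini's theorem, in the sense of distributions,
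\begin{equation}\label{id}
LL^{-1}g=g,\qquad LL^{-\nu}\zeta=L^{-\nu}L\zeta,\qquad LL^{-\nu}g=K_{\nu-1}g\ \text{ off }\operatorname{supp}g,
\end{equation}
whenever $g(1+|\cdot|)^{-N}$ is integrable. Likewise $LK_\nu(\cdot,z)=K_{\nu-1}(\cdot,z)$ away from $z$.

Next we record the interior estimates for the Laplacian that we need. Fix $t\in\DD$ and $1<p<d$. For $F\in L^p(B_{2t})$ put
\[
\Omega_t(F)=\|F\|_{p,B_{2t}},\qquad \Omega_s(F)=\|F-F_{B_{2s}}\|_{p,B_{2s}}\quad(s<t).
\]

\begin{lem}\label{l:ell}
If $\Delta v=F$ in $B_{2t}$ and $m=\|v\|_{1,B_{2t}}$, then, with $p^*=dp/(d-p)$,
\begin{align*}
\|\nabla v\|_{p^*,B}&\lesssim t^{-1}m+\sum_{s\le t}s\,\Omega_s(F),\\
\|\nabla^2v\|_{p,B}&\lesssim t^{-2}m+\sum_{s\le t}\Omega_s(F),\\
\osc(\nabla^2v,B)&\lesssim rt^{-3}m+\sum_{s\le t}\frac rs\,\Omega_s(F).
\end{align*}
\end{lem}

\begin{proof}
Let $v^s$ be the Newtonian potential with $\Delta v^s=(F-F_{B_{2s}})\chi_{B_{2s}}$ for $s<t$, and $\Delta v^t=F\chi_{B_{2t}}$. Write
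\[
v=v^r+\sum_{r<s\le t}(v^s-v^{s/2})+(v-v^t).
\]
The Calder\'on--Zygmund and Hardy--Littlewood--Sobolev inequalities give $\|\nabla^2v^r\|_{p,B}+r^{-1}\|\nabla v^r\|_{p^*,B}\lesssim\Omega_r$.

On $B_s$, the function $v^s-v^{s/2}$ has a constant Laplacian of size $\lesssim\Omega_s$, and its $\|\cdot\|_{1,B_s}$ norm is $\lesssim s^2\Omega_s$. Hence its derivatives of order $j\le3$ are $\lesssim s^{2-j}\Omega_s$ on $B_{s/2}\supset B$. Finally, $v-v^t$ is harmonic in $B_{2t}$, with $\|v-v^t\|_{1,B_{2t}}\lesssim m+t^2\Omega_t$. Adding up gives the three estimates.
\end{proof}

For $t\in\DD$, we call $g$ a \emph{$t$-block} if it is constant on $B_{4t}$, satisfies
\[
\int|g(z)|(1+|z-x|/\rho)^{-N}dz\lesssim t^d,
\]
and, when $t<t_*$, vanishes outside $B_{8t}$. The constant $1$ is a $t_*$-block, and the functions in Lemma~\ref{l:X}(c) are blocks.

Let $\|f\|_X\le1$ and $f^t=(f-f_{B_{4t}})\chi_{B_{4t}}$. From $f=f^r+\sum_{t<t_*}(f^{2t}-f^t)+(f-f^{t_*})$ and \eqref{tail} we obtain
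\begin{equation}\label{dec}
f=f_0+\sum_t\phi(t)g_t,\qquad f_0=f^r,\quad g_t\text{ a $t$-block}.
\end{equation}
The regularity of $L^{-\nu}$ on blocks is measured by
\begin{equation}\label{omega}
\omega(r,t)=\frac rt+r\sum_{r\le s\le t}sV_s\lesssim\Big(\frac rt\Big)^\de ,
\end{equation}
where the inequality comes from \eqref{V}.

\begin{lem}\label{l:block}
Let $0<\nu\le1$, let $g$ be a $t$-block, and let $u=L^{-\nu}g$.
\begin{enumerate}[(a)]
\item We have $|u|\lesssim t^{2\nu}$ on $B_{2t}$, and
\[
r\|\nabla u\|_{q^*,B}\lesssim t^{2\nu}\omega(r,t),\qquad \|\nabla^2u\|_{q,B}\lesssim t^{2\nu}\Big(t^{-2}+\sum_{s\le t}V_s\Big).
\]
\item If $\nu\ge1/2$, the function $\tilde u=u-\frac{u(x)}{\ell(x)}\ell$ satisfies
\[
\|\nabla\tilde u\|_{q^*,B}\lesssim t^{2\nu-1},\qquad \|\nabla\tilde u-(\nabla\tilde u)_B\|_{q^*,B}\lesssim t^{2\nu-1}\omega(r,t).
\]
\end{enumerate}
\end{lem}

\begin{proof}
The bound for $u$ follows from \eqref{K1}. Take $\psi\in C_c^\infty(B_{4t})$ equal to $1$ on $B_{3t}$, with $|L\psi|\lesssim t^{-2}+V$. Write $g=b\psi+g'$, where $|b|\lesssim1$ and $g'=0$ on $B_{3t}$. By \eqref{id}, on $B_{2t}$,
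\[
G:=Lu=bL^{-\nu}(L\psi)+K_{\nu-1}g'.
\]
We claim that, with $p=q$,
\[
\Omega_s(G)\lesssim\sum_{s\le\sigma\le t}\Big(\frac s\sigma\Big)^\de\sigma^{2\nu}(t^{-2}+V_\sigma),\qquad s\le t.
\]
By Young's inequality and \eqref{V}, the part of $L\psi$ in $B_{4s}$ contributes at most the term $\sigma=s$. By \eqref{K2}, the part in $B_{4\sigma}\setminus B_{2\sigma}$, $\sigma>s$, contributes at most the term with index $\sigma$. The function $K_{\nu-1}g'$ contributes $\lesssim(s/t)^\de t^{2\nu-2}$, by \eqref{K1} if $s=t$ and by \eqref{K2} otherwise. This proves the claim. Summing it gives
\begin{equation}\label{G}
\sum_{s\le t}s^j\Omega_s(G)\lesssim t^{2\nu-2+j}+\sum_{s\le t}s^{2\nu+j}V_s,\qquad j=0,1.
\end{equation}
Since $\Delta u=Vu-G$ and $\Omega_s(Vu)\lesssim t^{2\nu}V_s$, part (a) follows from Lemma~\ref{l:ell}.

For (b), let $c=u(x)/\ell(x)$, so that $|c|\lesssim t^{2\nu}\rho^{-2}\lesssim t^{2\nu-2}$. Then $\tilde u(x)=0$, $|\tilde u|\lesssim t^{2\nu}$ on $B_{2t}$, and $\Delta\tilde u=V\tilde u-(G-c)$. The function $G-c$ also satisfies \eqref{G}. As $2\nu\ge1$, the right side of \eqref{G} is $\lesssim t^{2\nu-1}$ for $j=1$.

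Put $m_s=s^{-1}\sup_{B_{2s}}|\tilde u|$, so that $\Omega_s(V\tilde u)\lesssim sV_sm_s$. Morrey's inequality and Lemma~\ref{l:ell}, with $s$ in place of $r$, give
\[
m_{s/2}\lesssim\|\nabla\tilde u\|_{q^*,B_s}\lesssim t^{2\nu-1}+\sum_{s\le\sigma\le t}\sigma^2V_\sigma m_\sigma .
\]
We have $m_t\lesssim t^{2\nu-1}$ and $\sum_\sigma\sigma^2V_\sigma\lesssim1$. So the discrete Gronwall inequality yields $m_s\lesssim t^{2\nu-1}$ for all $s\le t$, and with it the first estimate in (b). Lemma~\ref{l:ell} now gives
\[
\|\nabla^2\tilde u\|_{q,B}\lesssim t^{2\nu-2}+t^{2\nu-1}\sum_{s\le t}sV_s .
\]
The second estimate follows by the Sobolev--Poincar\'e inequality.
\end{proof}

Part (a) applies to $\ell$ with $t=t_*$. Together with \eqref{V}, it shows that $(O_\ga)$, $(G_\ga)$, $(M)$ and $(H)$ hold automatically for balls with $r\simeq\rho$.

We finish the section with the test functions. For a small negative power of two $\eps$, let
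\[
\DD_\eps=\{t\in\DD:\ r/\eps\le t\le\eps^{1+1/\de}\rho\}.
\]
Once $\eps$ is fixed, only boundedly many scales of $\DD$ are left out. Hence either $\DD_\eps$ is empty and $r\simeq\rho$, or
\begin{equation}\label{inner}
\sum_{t\in\DD_\eps}t^a\phi(t)\simeq\Phi_a(r).
\end{equation}
In proving necessity we may therefore assume \eqref{inner}.

Fix a non-zero $\eta\in C_c^\infty(B(0,1))$ with $\eta\ge0$, and set $\psi_t(y)=\eta((y-x)/t-6e_1)$. If $\eps$ is small, \eqref{K3} gives
\begin{equation}\label{pos}
L^{-\nu}\psi_t\simeq t^{2\nu},\qquad -K_{-1/2}\psi_t\simeq t^{-1}\qquad\text{on }B_t,\quad t\in\DD_\eps .
\end{equation}

\begin{lem}\label{l:odd}
Let $0<\ga\le1/2$ and $\nu=\ga+1/2$. If $\eps$ is small enough, then for $t\in\DD_\eps$ there are functions $\theta_t$ as in Lemma~\ref{l:X}(c) such that $u_t=L^{-\nu}\theta_t$ satisfies
\[
u_t(x)=0,\qquad(\partial_1u_t)_B\gtrsim t^{2\ga},\qquad(V^\ga\partial_1u_t)_B\gtrsim(t^2V_r)^\ga .
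\]
\end{lem}

\begin{proof}
Let $\psi_t^-$ be the reflection of $\psi_t$ in the hyperplane $y_1=x_1$. Put $\theta_t=\psi_t-\lambda_t\psi_t^-$, with $\lambda_t$ chosen so that $u_t(x)=0$. By \eqref{K3}, $\lambda_t=1+O((t/\rho)^\de)$. We can write
\[
(-\Delta)^{-\nu}(\psi_t-\psi_t^-)(y)=t^{2\nu}U((y-x)/t),
\]
where $U$ is a fixed smooth function with $b:=\partial_1U(0)>0$. By \eqref{K3} again, $u_t$ differs from this function by $O(t^{2\nu}(t/\rho)^\de)$ on $B_t$. The divergence theorem gives
\[
|(\partial_1u_t)_{B_{\eps t}}-bt^{2\ga}|\le Ct^{2\ga}\big(\eps+\eps^{-1}(t/\rho)^\de\big)\le 2C\eps^\de t^{2\ga}.
\]
Since $\tilde u_t=u_t$, we may apply Lemma~\ref{l:block}(b) and \eqref{omega} at the scales between $r$ and $\eps t$. Telescoping, we get
\[
\|\partial_1u_t-bt^{2\ga}\|_{q^*,B}\le C\eps^\de t^{2\ga},
\]
with $C$ independent of $\eps$. As $(q^*)'<q$, \eqref{V} gives $\|V^\ga\|_{(q^*)',B}\lesssim V_r^\ga\simeq(V^\ga)_B$. Both lower bounds follow for small $\eps$.
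\end{proof}

We now fix $\eps$ so that \eqref{pos} and Lemma~\ref{l:odd} hold for the operator under consideration.

\section{The transforms involving $V$}\label{s:V}

On the ball $B$, both $T_\ga f$ and $S_\ga f$ will be written as an explicit main term plus an error controlled by $\phi(r)$ and
\[
E_\ga(r)=V_r^\ga\sum_tt^{2\ga}\phi(t)\,\omega(r,t).
\]
The next lemma reduces the control of $E_\ga$ to a simple size condition. That condition follows from $(O_\ga)$, and we shall see that it also follows from the boundedness of either operator. So the same error estimate serves for sufficiency and for necessity.

\begin{lem}\label{l:key}
Let $0<\ga\le1$, and suppose that for all $x$, $r\le\rho(x)$ and $t\in\DD_\eps$,
\begin{equation}\label{size}
(t^2V_r)^\ga\phi(t)\lesssim\Phi_0(r).
\end{equation}
Then $E_\ga(r)\lesssim\phi(r)$ for all $x$ and $r\le\rho(x)$. Moreover, $(O_\ga)$ implies \eqref{size}.
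\end{lem}

\begin{proof}
Inequality \eqref{size} extends to all $t\in\DD$. It follows from \eqref{V} if $t\simeq r$, and the remaining scales are comparable to the largest element of $\DD_\eps$.

Put $T=V_r^{-1/2}$ and $\kappa_s=sV_s^{1/2}\lesssim(s/\rho)^{\de/2}$. Then \eqref{size} reads $\phi(t)\lesssim(T/t)^{2\ga}\Phi_0(r)$. For a large constant $\Lambda$, the terms with $t\ge\Lambda T$ therefore make up at most half of $\Phi_0(r)$. By \eqref{phi}, the others add up to $\lesssim(T/r)\phi(r)$. The same argument applies with $s$ in place of $r$, the case $s=t_*$ being trivial. Thus
\begin{equation}\label{kappa}
\kappa_s\Phi_0(s)\lesssim\phi(s),\qquad s\in\DD.
\end{equation}

The term $r/t$ in $\omega(r,t)$ contributes to $E_\ga(r)$ the amount
\[
\sum_t\Big(\frac tT\Big)^{2\ga}\frac rt\,\phi(t)\lesssim\phi(r)\sum_{t\le T}\Big(\frac tT\Big)^{2\ga}+\Phi_0(r)\sum_{t>T}\frac rt\lesssim\phi(r),
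\]
by \eqref{phi}, \eqref{size} and \eqref{kappa}. For the other term, note first that by \eqref{phi} and \eqref{kappa},
\[
\Phi_0(r)\le\sum_{\sigma\le s}\phi(\sigma)+\Phi_0(s)\lesssim\frac{s}{r\kappa_s}\,\phi(r).
\]
Its contribution is therefore
\[
\sum_s\frac rs\kappa_s^2\sum_{t\ge s}\Big(\frac tT\Big)^{2\ga}\phi(t)\lesssim\sum_s\frac rs\kappa_s^2\,\Phi_0(r)\log\frac{4\rho}s\lesssim\phi(r)\sum_s\kappa_s\log\frac{4\rho}s\lesssim\phi(r).
\]

Finally, assume $(O_\ga)$. For $s\le t$ it gives $t^{2\ga}\phi(t)\osc(V^\ga,B_s)\lesssim\phi(s)$. Multiply
\[
V_r^\ga\lesssim(V^\ga)_{B_t}+\sum_{s\le t}\osc(V^\ga,B_s)
\]
by $t^{2\ga}\phi(t)$ and use \eqref{V} to obtain \eqref{size}.
\end{proof}

\subsection{The operators $T_\ga$}

Let $f=f_0+\sum_t\phi(t)g_t$, where the $g_t$ are $t$-blocks and $f_0$ is supported in $B_{4r}$ with $\|f_0\|_{1,B_{4r}}\lesssim\phi(r)$. We claim that
\begin{equation}\label{expT}
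\|T_\ga f-aV^\ga\|_{1,B}\lesssim\phi(r)+E_\ga(r),\qquad a=\sum_t\phi(t)L^{-\ga}g_t(x).
\end{equation}
Note that $|a|\lesssim\Phi_{2\ga}(r)$.

The operator $L^{-\ga}$ maps $L^1$ into $L^{p_0,\infty}$, where $p_0=d/(d-2\ga)>(q/\ga)'$. By the inequalities of H\"older and Kolmogorov,
\begin{equation}\label{local}
\|T_\ga f_0\|_{1,B}\le\|V^\ga\|_{q/\ga,B}\|L^{-\ga}f_0\|_{(q/\ga)',B}\lesssim V_r^\ga r^{2\ga}\phi(r)\lesssim\phi(r).
\end{equation}
By Lemma~\ref{l:block}(a) and Morrey's inequality, $|L^{-\ga}g_t-L^{-\ga}g_t(x)|\lesssim t^{2\ga}\omega(r,t)$ on $B$. This proves \eqref{expT}.

\begin{proof}[Proof of Theorem~\ref{t:T}]
Assume $(O_\ga)$ and let $\|f\|_X\le1$. By \eqref{dec}, \eqref{expT} and Lemma~\ref{l:key},
\[
\osc(T_\ga f,B)\lesssim\Phi_{2\ga}(r)\osc(V^\ga,B)+\phi(r)\lesssim\phi(r).
\]
For $r=\rho$, \eqref{expT} and \eqref{V} also give $\|T_\ga f\|_{1,B}\lesssim\phi(\rho)$. By Lemma~\ref{l:X}(a), $T_\ga$ is bounded.

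Conversely, let $T_\ga$ be bounded. For $t\in\DD_\eps$, the function $f=\phi(t)\psi_t$ has norm $\lesssim1$ by Lemma~\ref{l:X}(c). By \eqref{pos} and \eqref{tail},
\[
(t^2V_r)^\ga\phi(t)\lesssim(T_\ga f)_B\lesssim\Phi_0(r).
\]
Lemma~\ref{l:key} now gives $E_\ga(r)\lesssim\phi(r)$. Next we apply \eqref{expT} to
\begin{equation}\label{fplus}
f^+=\sum_{t\in\DD_\eps}\phi(t)\psi_t ,
\end{equation}
with $f_0=0$. We have $\|f^+\|_X\lesssim1$, and $a\gtrsim\Phi_{2\ga}(r)$ by \eqref{pos} and \eqref{inner}. Hence
\[
\Phi_{2\ga}(r)\osc(V^\ga,B)\lesssim\osc(T_\ga f^+,B)+\phi(r)\lesssim\phi(r).\qedhere
\]
\end{proof}

\subsection{The operators $S_\ga$}

Let $\nu=\ga+1/2$, let $f$ be as in \eqref{expT}, and put $u_t=L^{-\nu}g_t$. This time there are two main terms:
\begin{equation}\label{expS}
\|S_\ga f-aV^\ga-cV^\ga\nabla\ell\|_{1,B}\lesssim\phi(r)+E_\ga(r),
\end{equation}
where
\[
a=\sum_t\phi(t)(\nabla\tilde u_t)_B\in\RR^d,\qquad c=\sum_t\phi(t)\frac{u_t(x)}{\ell(x)}.
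\]
By Lemma~\ref{l:block}, $|a|\lesssim\Phi_{2\ga}(r)$ and $|c|\lesssim\rho^{-2}\Phi_{2\ga+1}(r)$.

To prove \eqref{expS}, recall from \cite{Sh} that $\RS_1$ is bounded on $L^p$ for $1<p\le2$. Since $1<p_0\le3/2$, it is bounded on $L^{p_0,\infty}$ by interpolation. So \eqref{local} also holds for $S_\ga f_0=V^\ga\RS_1L^{-\ga}f_0$. The rest of the expression on the left of \eqref{expS} equals
\[
V^\ga\sum_t\phi(t)\big(\nabla\tilde u_t-(\nabla\tilde u_t)_B\big).
\]
Its norm is $\lesssim E_\ga(r)$ by H\"older's inequality and Lemma~\ref{l:block}(b).

\begin{proof}[Proof of Theorem~\ref{t:S}]
Assume $(O_\ga)$ and $(G_\ga)$, and let $\|f\|_X\le1$. By \eqref{expS} and Lemma~\ref{l:key}, $\osc(S_\ga f,B)\lesssim\phi(r)$. For $r=\rho$ we have $\|\nabla\ell\|_{q^*,B}\lesssim\rho$, so \eqref{expS} also gives $\|S_\ga f\|_{1,B}\lesssim\phi(\rho)$. Thus $S_\ga$ is bounded.

Conversely, let $S_\ga$ be bounded. Testing with $\phi(t)\theta_t$ and using Lemma~\ref{l:odd} and \eqref{tail}, we obtain \eqref{size}. Hence $E_\ga(r)\lesssim\phi(r)$.

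For $f=\sum_{t\in\DD_\eps}\phi(t)\theta_t$ we have $\|f\|_X\lesssim1$, $c=0$ and $a\cdot e_1\gtrsim\Phi_{2\ga}(r)$. So \eqref{expS} yields $(O_\ga)$.

For $f=f^+$ we have $c\gtrsim\rho^{-2}\Phi_{2\ga+1}(r)$, and $|a|\osc(V^\ga,B)\lesssim\phi(r)$ by what was just proved. So \eqref{expS} yields $(G_\ga)$.
\end{proof}

\section{The singular transforms}\label{s:sing}

We first deal with condition $(A)$, which is common to both operators.

\begin{prop}\label{p:A}
If $\beta=0$ and $\RS_1$ or $\RS_2$ is bounded on $X$, then $(A)$ holds.
\end{prop}

\begin{proof}
Let $(D,\nu)$ be $(\partial_1,1/2)$ or $(\partial_1^2,1)$ accordingly, and let $R=DL^{-\nu}$. By \cite{Sh}, $R$ is bounded on $L^p$ for $p>1$ close to $1$. So its adjoint $R^*$ is defined on bounded functions with compact support. Let $Q_0$ be a cube with centre $x$ and side at most $c_0\rho$, where $c_0$ is a small constant.

\emph{Step 1: a lower bound.} The kernel $D_yK^0_\nu(y,z)$ is homogeneous of degree $-d$ in $y-z$ and does not vanish at $y-z=e_1$. Fix a large integer $m$, and for a cube $Q\subset Q_0$ of side $u$ put $Q'=Q+mue_1$. On $Q'\times Q$ this kernel has constant sign and size $\simeq u^{-d}$.

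For $z\in Q$ let $v=(K_\nu-K^0_\nu)(\cdot,z)$. Away from $z$,
\[
\Delta v=VK_\nu(\cdot,z)-(K_{\nu-1}-K^0_{\nu-1})(\cdot,z).
\]
Let $B'$ be the ball circumscribed to $Q'$. By \eqref{K1}, \eqref{K3} and \eqref{V},
\[
\|v\|_{1,2B'}+u^2\|\Delta v\|_{q,2B'}\lesssim(u/\rho)^\de u^{2\nu-d}.
\]
Lemma~\ref{l:ell} on $B'$, with a single scale, gives $\int_{Q'}|Dv|\lesssim(u/\rho)^\de$. Put $\lambda=\frac12(2m+1)^{-d}$. If $c_0$ is small, it follows that
\begin{equation}\label{lowR}
|R^*\chi_F|\gtrsim1\ \text{ a.e. on }Q\qquad\text{whenever }F\subset Q',\ |F|=\lambda|Q|.
\end{equation}

\emph{Step 2: an upper bound.} Let $B=B_r$ be the ball circumscribed to $(2m+1)Q_0$. If $f$ is bounded and $|f|\le w\chi_{Q_0}$, then $\|f\|_X\le2$. Hence $\osc(Rf,B)\lesssim w_B$. Take a standard bump $\zeta\in C_c^\infty(B)$ with integral one. Moving $D$ onto $\zeta$ and using \eqref{K1}, we find $|\int\zeta Rf|\lesssim w_B$. Thus $\int_B|Rf|\lesssim w(Q_0)$. By duality and monotone convergence,
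\begin{equation}\label{upR}
\int_{Q_0}|R^*h|\,w\lesssim w(Q_0)\qquad\text{whenever }|h|\le\chi_B.
\end{equation}

\emph{Step 3: random signs.} Let $E\subset Q_0$ with $|E|\le2^{-(d+1)n}|Q_0|$. For $1\le k\le n$, let $\mathcal S_k$ be the family of maximal dyadic subcubes $Q$ of $Q_0$ with $|E\cap Q|>2^{-(d+1)k}|Q|$. These families are pairwise disjoint, and each covers $E$ up to a null set. The cubes of $\mathcal S_{k-1}$ fill at most half of each cube of $\mathcal S_k$. Hence the cubes of $\mathcal S=\bigcup_k\mathcal S_k$ contain pairwise disjoint subsets of at least half their measure.

If $P'\subset Q'$, then $P\subset(2m+1)Q'$. Therefore
\[
\lambda\sum_{P\in\mathcal S:\,P'\subset Q'}|P|\le|Q'|,\qquad Q\in\mathcal S.
\]
The translates are nested or disjoint. So in any finite subfamily of $\mathcal S$ we can choose, in order of increasing size, disjoint sets $F_Q\subset Q'$ with $|F_Q|=\lambda|Q|$. (This is the passage from Carleson to sparse families in \cite{LN}.)

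Apply \eqref{upR} to $h=\sum\pm\chi_{F_Q}$ and average over the signs. Khintchine's inequality and \eqref{lowR} give, after exhausting $\mathcal S$,
\[
\sqrt n\,w(E)\le\int_{Q_0}\Big(\sum_{Q\in\mathcal S}\chi_Q\Big)^{1/2}w\lesssim w(Q_0).
\]
For $n$ large we get $w(E)\le w(Q_0)/2$. This is the $A_\infty$ condition on small cubes, which implies a uniform reverse H\"older inequality on them \cite{CF}. Covering and doubling give $(A)$.
\end{proof}

\subsection{The first order transform}

\begin{proof}[Proof of Theorem~\ref{t:R1}]
Assume the conditions, let $\|f\|_X\le1$, and use \eqref{dec}. By Lemma~\ref{l:X}(b) and the $L^p$ boundedness of $\RS_1$, we have $\|\RS_1f_0\|_{1,B}\lesssim\phi(r)$. By Lemma~\ref{l:block}(a) with $\nu=1/2$ and Poincar\'e's inequality,
\[
\osc(\RS_1g_t,B)\lesssim\frac rt+rt\sum_{s\le t}V_s .
\]
Summing, and using first $(M)$ and then $(H)$, we get
\[
\osc(\RS_1f,B)\lesssim\phi(r)+r\Phi_{-1}(r)+r\sum_sV_s\Phi_1(s)\lesssim\phi(r)+r\Phi_{-1}(r)\lesssim\phi(r).
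\]
For $r=\rho$ there is only one block, and Lemma~\ref{l:block}(a) gives $\|\RS_1f\|_{1,B}\lesssim\phi(\rho)$. Thus $\RS_1$ is bounded.

Conversely, let $\RS_1$ be bounded, and let $u=L^{-1/2}f^+$ with $f^+$ as in \eqref{fplus}. Since $f^+$ vanishes on $B$, \eqref{id}, \eqref{pos} and \eqref{inner} give
\[
\Delta u=Vu-K_{-1/2}f^+\gtrsim V\Phi_1(r)+\Phi_{-1}(r)\qquad\text{on }B.
\]
Take $0\le\zeta\in C_c^\infty(B)$ with $\zeta=1$ on $B_{r/2}$ and $|\nabla\zeta|\lesssim1/r$. Then
\[
r^d\big(V_r\Phi_1(r)+\Phi_{-1}(r)\big)\lesssim\int\zeta\Delta u=-\int\nabla\zeta\cdot\big(\RS_1f^+-(\RS_1f^+)_B\big)\lesssim r^{d-1}\phi(r).
\]
This is $(M)$ and $(H)$. Proposition~\ref{p:A} completes the proof.
\end{proof}

\subsection{The second order transform}

\begin{proof}[Proof of Theorem~\ref{t:R2}]
Assume the conditions, let $\|f\|_X\le1$, and put $u=L^{-1}f$. By Theorem~\ref{t:T}, the function $F=\Delta u=T_1f-f$ has norm $\lesssim1$ in $X$. We apply Lemma~\ref{l:ell} with $t=t_*$ and the exponent $p$ of Lemma~\ref{l:X}(b). We have $\Omega_s(F)\lesssim\phi(s)$ for all $s$, and $\|u\|_{1,B_{2t_*}}\lesssim\rho^2\phi(\rho)$ by \eqref{K1} and \eqref{tail}. Hence
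\[
\osc(\RS_2f,B)\lesssim r\Phi_{-1}(r)\lesssim\phi(r),
\]
and $\|\RS_2f\|_{1,B}\lesssim\phi(\rho)$ if $r=\rho$. Thus $\RS_2$ is bounded.

Conversely, let $\RS_2$ be bounded. Then so is $T_1=I+\operatorname{tr}\RS_2$, and $(O_1)$ holds by Theorem~\ref{t:T}. By Lemma~\ref{l:key}, $E_1(r)\lesssim\phi(r)$, which contains $(M)$. In view of Proposition~\ref{p:A}, it remains to prove $(H)$.

Let $h\in C_c^\infty(B(0,8))$ coincide on $B(0,4)$ with the harmonic polynomial $y_1y_2y_3$. Set
\[
u=\sum_tu_t,\qquad u_t(y)=t^2\phi(t)\,h((y-x)/t).
\]
By Lemma~\ref{l:X}(c), $\|\Delta u\|_X\lesssim1$. We claim that also $\|Vu\|_X\lesssim1$.

Let $B'=B(y,\tau)$, $\tau\le\rho(y)$, meet the support of $u$, and discard the $u_t$ that vanish on $B'$. By \eqref{V}, $\int V|u_t|\lesssim t^d\phi(t)$. So by \eqref{phi} the terms with $t\le\tau$ contribute $\lesssim\phi(y,\tau)$ to $\|Vu\|_{1,B'}$. If $\tau=\rho(y)$, this bound applies to all the terms. For the terms with $t>\tau$ we have $\phi(t)\simeq\phi(y,t)$. Their sum $u'$ therefore satisfies $|u'|\lesssim\Phi_2(y,\tau)$ and $|\nabla u'|\lesssim\Phi_1(y,\tau)$. By $(O_1)$ and $(M)$,
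\[
\osc(Vu',B')\lesssim\osc(V,B')\Phi_2(y,\tau)+\tau V_{B'}\Phi_1(y,\tau)\lesssim\phi(y,\tau).
\]
This proves the claim.

Hence $f=Lu$ has norm $\lesssim1$ in $X$, and $\RS_2f=\nabla^2u$. On $B$ we have $\partial_1\partial_2u(y)=(y_3-x_3)\Phi_{-1}(r)$. Its oscillation on $B$ is comparable to $r\Phi_{-1}(r)$, and $(H)$ follows.
\end{proof}

\section{Consequences and examples}\label{s:ex}

\begin{proof}[Proof of Corollary~\ref{c:end}]
The weight satisfies \eqref{standing}, and $\phi(t)\lesssim(t/r)^\alpha\phi(r)$ for $t\in\DD$. Hence
\[
\Phi_a(r)\lesssim\rho^a(\rho/r)^\alpha\phi(r)\qquad\text{for }a>0,
\]
and $(H)$ holds if $\alpha<1$. By \eqref{holder}, $\osc(V^\ga,B)\lesssim\rho^{-2\ga}(r/\rho)^\alpha$, which gives $(O_\ga)$.

Averaging \eqref{holder} shows that $V\lesssim\rho^{-2}$. Since $1/\ga\ge1$, it follows that \eqref{holder} also holds with $1$ in place of $\ga$. The interior gradient and Schauder estimates for $\Delta\ell=V\ell-1$ then give $|\nabla\ell|\lesssim\rho$ and $|\nabla^2\ell|\lesssim1$ on $B_\rho$. Therefore $\osc(V^\ga\nabla\ell,B)\lesssim\rho^{1-2\ga}(r/\rho)^\alpha$, which gives $(G_\ga)$.

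The last assertion holds because $\Phi_1(r)\lesssim\rho^2\phi(r)/r$, by \eqref{phi}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:unw}]
For $w=1$ we have $\phi(r)=r^\beta$, and $\Phi_a(r)\simeq\rho^{a+\beta}$ for $a>0$. So $(O_\ga)$ is \eqref{camp}, $(M)$ is \eqref{morrey}, $(H)$ means $\beta<1$, and $(A)$ is trivial. It remains to see that \eqref{camp} implies $(G_\ga)$.

If $\beta>0$, the Campanato--Meyers theorem shows that \eqref{camp} is equivalent to \eqref{holder} with $\alpha=\beta$, and the previous proof applies.

If $\beta=0$, telescoping gives $V_s^\ga\lesssim\rho^{-2\ga}\log(4\rho/s)$. By Lemma~\ref{l:block}(a),
\[
\|\nabla\ell\|_{q^*,B}\lesssim\rho,\qquad \|\nabla^2\ell\|_{q,B}\lesssim\log^{1+1/\ga}(4\rho/r).
\]
The H\"older and Sobolev--Poincar\'e inequalities now yield
\[
\osc(V^\ga\nabla\ell,B)\lesssim\rho\osc(V^\ga,B)+rV_r^\ga\log^{1+1/\ga}(4\rho/r)\lesssim\rho^{1-2\ga},
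\]
which is $(G_\ga)$.
\end{proof}

\begin{rem}
Let $V(y)=|y|^{-a}$ with $0<a<2$. Then $\rho(x)\simeq(1+|x|)^{a/2}$ and $V_{B(x,r)}\simeq(r+|x|)^{-a}$. So $\RS_1$ is bounded on $BMO^\beta_\rho$ exactly when $\beta\le1-a$, while the reverse H\"older criterion gives only $\beta<1-a$. For $a=1$ the operator is bounded on $BMO_\rho$, although $V\notin RH_d$. On the other hand, $\RS_2$ is unbounded on $BMO_\rho$ for all these potentials. Thus no reverse H\"older condition of finite order is sufficient for $\RS_2$.
\end{rem}

\begin{rem}
The unbounded potential $V(y)=(1+\log^+(1/|y|))^{1/\ga}$ has $\rho\simeq1$ and satisfies \eqref{camp} with $\beta=0$. So $V\le C\rho^{-2}$ is not necessary for $T_\ga$ to be bounded on $BMO_\rho$. In particular, the characterization in the last section of \cite{BHQ} has to be read with $\beta>0$.
\end{rem}

\begin{rem}\label{r:G}
Condition $(O_\ga)$ does not imply $(G_\ga)$. Take $V(y)=|y|^{-a}$ with $1<a<2$, $\beta=0$, and $w=V^\ga\in A_1$. Then $\osc(V^\ga,B)\le2\phi(r)$, and $\Phi_{2\ga}(r)\lesssim1$ by \eqref{V}. So $(O_\ga)$ holds.

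The function $\ell$ is radial, and integrating $\Delta\ell=V\ell-1$ shows that $|\nabla\ell(y)|\simeq|y|^{1-a}$ near $0$. The field $V^\ga\nabla\ell$ is odd, so its oscillation on $B(0,r)$ is comparable to $r^{1-a}\phi(0,r)$ for small $r$. Since $\Phi_{2\ga+1}(0,r)\gtrsim1$, condition $(G_\ga)$ fails. Here $T_\ga$ is bounded on $BMO_\rho(w)$ and $S_\ga$ is not.
\end{rem}

\begin{rem}\label{r:sharp}
The doubling order in \eqref{standing} cannot be increased in Theorems~\ref{t:T} and~\ref{t:S}. Let $V=1$ and $w(y)=|y|^a$ with $a>1-\beta$, so that $w\in A_\infty\cap D^\rho_{1+a/d}$. As $\ell=1$, both $(O_\ga)$ and $(G_\ga)$ hold.

Let $0\le f\in C_c^\infty(B(e_1,1/2))$ be non-zero. Then $f\in BMO_\rho^\beta(w)$ and $u=L^{-\nu}f$ is smooth. We have $\partial_1u(0)>0$, because $K_\nu$ is a strictly decreasing function of the distance. Also $\Delta u(0)=u(0)-K_{\nu-1}f(0)>0$. Hence the oscillations of $T_\ga f$ and $S_\ga f$ on $B(0,r)$ are comparable to $r$ as $r\to0$, whereas $\phi(0,r)\simeq r^{a+\beta}$. So neither operator is bounded.
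\end{rem}

\begin{rem}
The growth of $w$ beyond the critical scale enters the proofs of the four theorems only through the second inequality in \eqref{tail}. By \cite{Ku}, \eqref{K1} holds with $\exp(-c(R/\rho)^m)$ in place of $(1+R/\rho)^{-N}$, for some $c,m>0$. Taking a geometric mean, the same is true of \eqref{K2} with $c/2$ and $\de/2$. Using an exponential factor in \eqref{tail} and in the definition of blocks, the theorems therefore extend to doubling classes of the type considered in \cite{DLT}. In these, $(1+R/\rho(x))^\theta$ is replaced by $\exp(c'(1+R/\rho(x))^m)$, and we need $c'$ to be small enough.
\end{rem}

\end{document}
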